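# Halos, Spectra and Polarization of Light from Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating cosmic string creates photon pairs through its gravitational field. We calculate the distribution of a single photon in frequency, direction and helicity, and find its high-frequency limit, with exact coefficients, for generic Nambu-Goto loops. Light from a cusp is not confined to a beam. The second photon can take the recoil, leaving a halo proportional to $\omega^{-2}(1-\cos\theta)^{-4}$ over the whole sky. A kink has an $\omega^{-3}$ halo, and its total spectrum falls as $\omega^{-1/3}$ instead of being flat. We find the angular pattern of a kink-kink collision, which is elementary for shallow kinks. The light has no linear polarization, but the fan from a kink is circularly polarized. We also obtain the ratio of photons to gravitons emitted by small wiggles. It indicates that the observable flux previously suggested for strings with many kinks cannot be sustained.

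## I. INTRODUCTION

Cosmic strings may have formed in the early universe [1], and signals that do not depend on the underlying particle physics are especially useful in searching for them. Gravitational waves are one such signal and light is another. The time-dependent metric of a string of tension $\mu$ creates photon pairs at order $(G\mu)^2$. Here we determine the spectrum, angular distribution and polarization of these photons.

Gravitational particle production by loops was studied in [2] and later interpreted as a gravitational Aharonov-Bohm effect [3,4]. The work closest to ours is that of Steer and Vachaspati [5]. They derived the polarization-summed matrix element for photons and estimated it for cusps, kinks and kink-kink collisions. They found equal power in every harmonic $n$ in all three cases, with cusps emitting in a beam and kinks in a fan. The coefficients were left as shape factors. Two questions were left open: the polarization, and whether the large flux from many kinks survives backreaction.

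Similar estimates have since been made for scalar and fermion pairs [6,7]. They count the pair phase space differently, and give an $n^{-1/3}$ spectrum for fermions emitted from kinks by the gauge Aharonov-Bohm effect. The same counting explains the kink exponent that we find for photons. Exact beam shapes are known for the emission of single quanta [8,9] but, to our knowledge, not for pairs.

A detector registers only one member of a pair. The other must be summed over, and it can be far more energetic. This produces the halos that are our main result. In Sec. II we factorize the helicity amplitudes and obtain the one-photon distribution. In Sec. III we evaluate the world-sheet integrals and bound them uniformly. Sec. IV treats cusps, kinks, collisions and small wiggles, and Sec. V summarizes the results and discusses the observable flux.

## II. HELICITY AMPLITUDES

We use $\hbar=c=1$ and signature $(+,-,-,-)$, and work to leading order in $G\mu$. A loop of length $L$ is $X=a(u)+b(v)$, where $a$ and $b$ are null curves with $a^0=u$ and $b^0=v$. Their spatial parts have period $T=L/2$. The Fourier transform of the stress tensor over one period is

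$$\tilde T^{\mu\nu}=\mu(A^\mu B^\nu+B^\mu A^\nu),\qquad A=\int_0^T\! du\,a'e^{ik\cdot a},\qquad B=\int_0^T\! dv\,b'e^{ik\cdot b}. \tag{1}$$

Here $k^0\equiv\Omega=2\pi n/T$, and periodicity gives $k\cdot A=k\cdot B=0$.

The photons have momenta $p=\omega\hat p$ and $p'=\omega'\hat p'$, with $\hat p=(1,\hat{\mathbf p})$. We write $k=p+p'$, $m^2=k^2$ and $\gamma=\Omega/m$. In the rest frame of $k$, $A$ and $B$ are three-vectors $\mathbf A$ and $\mathbf B$, and the photons move along $\pm\mathbf n$.

For polarization vectors $\boldsymbol\epsilon$ and $\boldsymbol\epsilon'$, the matrix element of the Maxwell stress tensor between the vacuum and the pair is, up to a sign,

$$t_{ij}=\frac{m^2}{4}\left[\epsilon_i^*\epsilon_j'^*-(\mathbf n\times\boldsymbol\epsilon^*)_i(\mathbf n\times\boldsymbol\epsilon'^*)_j+(i\leftrightarrow j)\right]. \tag{2}$$

Let $\mathbf e_\lambda$ be the vectors of helicity $\lambda=\pm$ along $\mathbf n$, so that $\mathbf n\times\mathbf e_\lambda=-i\lambda\mathbf e_\lambda$. Then (2) vanishes for photons of equal helicity. For opposite helicities, $\boldsymbol\epsilon=\boldsymbol\epsilon'=\mathbf e_\lambda$, it equals $m^2e^*_{\lambda i}e^*_{\lambda j}$. The linearized Einstein equations give the amplitude $8\pi G\,\tilde T^{ij}t_{ij}/m^2$, so

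$$\mathcal M_\lambda=16\pi G\mu\,(\mathbf e_\lambda^*\cdot\mathbf A)(\mathbf e_\lambda^*\cdot\mathbf B), \tag{3}$$

where $\lambda$ is the helicity of the photon $p$. The sum $\sum_\lambda|\mathcal M_\lambda|^2$ reproduces the matrix element of [5].

The helicity selection rule reflects electromagnetic duality [10]. Since the partner's helicity fixes $\lambda$, tracing over the partner leaves a density matrix diagonal in helicity. Hence *the linear polarization vanishes for every loop, frequency and direction*.

Let $F_\lambda$ be the number of photons of helicity $\lambda$ per period, per unit $\ln\omega$ and per steradian, and let $F=F_++F_-$. The power per unit frequency and solid angle is $F/T$. From (3),

$$F_\lambda=\frac{(G\mu)^2}{\pi^4}\,\omega^2\int\omega' d\omega'\,d^2\hat{\mathbf p}'\;|\mathbf e_\lambda^*\cdot\mathbf A|^2\,|\mathbf e_\lambda^*\cdot\mathbf B|^2, \tag{4}$$

where $\int d\omega'$ stands for $(2\pi/T)\sum_n$ with $\omega'=\Omega-\omega>0$.

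For angle-integrated spectra, define $z=(1+\mathbf n\cdot\hat{\mathbf k})/2$, so that $\omega=(\Omega-|\mathbf k|)/2+z|\mathbf k|$. Let $W_j$ be the squared norm of the part of the symmetric traceless product of $\mathbf A$ and $\mathbf B$ that has angular momentum $\pm j$ about $\hat{\mathbf k}$. Averaging over the azimuth of $\mathbf n$ with the spin-2 rotation matrices gives the photon number

$$dN=\frac{2(G\mu)^2}{\pi^3}\,d^4k\,dz\sum_{j=0}^2P_j(z)W_j, \tag{5}$$

$$P_2=z^4+(1-z)^4,\qquad P_1=4z(1-z)[z^2+(1-z)^2],\qquad P_0=12z^2(1-z)^2 .$$

Each $P_j$ integrates to $2/5$. The number of pairs is therefore

$$dN_{\rm pair}=\frac{2(G\mu)^2}{5\pi^3}W\,d^4k,\qquad W=\tfrac12|\mathbf A|^2|\mathbf B|^2+\tfrac12|\mathbf A^*\!\cdot\mathbf B|^2-\tfrac13|\mathbf A\cdot\mathbf B|^2 . \tag{6}$$

This is the known Weyl-tensor formula for the total rate [11], and it checks our normalization.

## III. EVALUATION OF $A$ AND $B$

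The tangents $\mathbf a'$ and $\mathbf b'$ trace curves $C_a$ and $C_b$ on the unit sphere. We call a loop generic if the following conditions hold.

- Each of $a$ and $b$ consists of finitely many smooth pieces joined at kinks. Each piece is straight, or has nowhere vanishing curvature $\alpha=|\mathbf a''|$ or $\beta=|\mathbf b''|$.
- $C_a$ and $C_b$ have finitely many self-crossings. They meet each other only transversally, at interior points that each curve passes once. These points are the cusps.
- Different kink-kink collisions are different spacetime events.

We state the results for $A$; those for $B$ follow with $\alpha\to\beta$.

### A. Saddle points

Let $\mathbf a'(u_0)$ be the point of $C_a$ nearest to $\hat{\mathbf k}$. Let $\theta_\perp$ be the angle from this point to $\hat{\mathbf k}$, measured toward $\mathbf a'\times\mathbf a''$. For small angles,

$$k\cdot a'\simeq\frac\Omega2\left[\gamma^{-2}+\theta_\perp^2+\alpha^2(u-u_0)^2\right].$$

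This is the phase of synchrotron radiation [12]. Define

$$\theta_\alpha=(2\alpha/\Omega)^{1/3},\qquad y=\theta_\perp/\theta_\alpha,\qquad g=1/(\gamma\theta_\alpha),\qquad x=y^2+g^2 .$$

We use the right-handed axes $(\parallel,\perp,\ell)$, with $\parallel$ along $\mathbf a''$ and $\ell$ along $\hat{\mathbf k}$. Current conservation gives $A_\ell=mA^0/|\mathbf k|$. The integrands of the three components are thus $\alpha(u-u_0)$, $-\theta_\perp$ and $\gamma^{-1}$. Up to an overall phase,

$$\mathbf A\simeq\frac{2\pi\theta_\alpha^2}{\alpha}\big(-i\,\mathrm{Ai}'(x),\;-y\,\mathrm{Ai}(x),\;g\,\mathrm{Ai}(x)\big) \tag{7}$$

as $\Omega\to\infty$ at fixed $y$ and $g$. All three components are of the same order, so none can be dropped.

The Airy integrals we need all follow from [13]

$$Q_s\equiv\int_0^\infty\! dx\,x^{s-1}\mathrm{Ai}^2=\frac{2\,\Gamma(s)}{\sqrt\pi\,12^{(2s+5)/6}\,\Gamma\!\left(\frac{2s+5}{6}\right)} . \tag{8}$$

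Integration by parts gives $\int_0^\infty x^{s-1}\mathrm{Ai}'^2dx=(1+1/s)Q_{s+1}$. For any function $f$ we also have, with $\mathrm B$ the beta function,

$$\int_0^\infty\! d(g^2)\,g^{2s-2}\int_{-\infty}^\infty\! dy\,y^{2j}f(x)=\mathrm B(s,j+\tfrac12)\int_0^\infty\! dx\,x^{s+j-1/2}f(x). \tag{9}$$

Now define the synchrotron function

$$\Phi(\zeta)=2^{5/3}\int dy\,(\mathrm{Ai}'^2+y^2\mathrm{Ai}^2),\qquad \zeta=2^{2/3}g^2 .$$

By (8) and (9), its Mellin transform is

$$\tilde\Phi(s)=\int_0^\infty d\zeta\,\zeta^{s-1}\Phi=\frac{(s+2)\,\Gamma(s)}{3^{(s+4)/3}\,\Gamma\!\left(\frac{s+4}{3}\right)} . \tag{10}$$

### B. Discontinuities

Let $\varepsilon(u)=k\cdot a'/\Omega$. If $\varepsilon$ is bounded away from zero, integration by parts gives a sum over the kinks $u_i$,

$$A=i\sum_i\left(\frac{a'_+}{k\cdot a'_+}-\frac{a'_-}{k\cdot a'_-}\right)e^{ik\cdot a(u_i)}+O(\Omega^{-2}), \tag{11}$$

where $a'_\pm$ are the tangents on the two sides of each kink.

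### C. A uniform bound

The partner's momentum in (4) is unbounded, so the local forms (7) and (11) are not enough by themselves. We now show that for all future timelike $k$ and any $N$,

$$|\mathbf A|\lesssim E_a+S_a,\qquad E_a=\sum_{i,\pm}\frac{1}{\Omega\sqrt{\varepsilon(u_i^\pm)}},\qquad S_a=\frac{\Omega^{-2/3}}{(1+\Omega^{2/3}\Delta_a)^{N}} . \tag{12}$$

Here $\Delta_a$ is the minimum of $\varepsilon$ on the curved pieces. In estimates we set $T=1$, and the implied constants may depend on the loop and on $N$.

Suppose first that $|\mathbf k|\ge\Omega/2$, and let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf a'$. Then $\sin^2\vartheta\le4\varepsilon$ and $\gamma^{-2}\le2\varepsilon$. Since $\mathbf a''\perp\mathbf a'$, we also have $|\varepsilon'|\lesssim\sqrt\varepsilon$. Put $h=(\varepsilon+\Omega^{-2/3})^{1/2}$, and let $f$ be the amplitude multiplying $e^{ik\cdot a}$ in any rest-frame component of $\mathbf A$. It follows that

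$$|\partial_u^jf|\lesssim h^{1-j},\qquad|\partial_u^j\varepsilon|\lesssim h^{2-j}.$$

The operator $(1+\Omega h\varepsilon)^{-1}(1-ih\partial_u)$ leaves $e^{ik\cdot a}$ unchanged, and $1+\Omega h\varepsilon$ is comparable to $\Omega h^3$. Each integration by parts with this operator therefore gains a factor $(\Omega h^3)^{-1}\le1$. The boundary terms are $O(1/\Omega h)$ and arise only at kinks, which gives $E_a$.

The remainder is bounded by $\int du\,h(\Omega h^3)^{-N}$. On a curved piece, the set where $\varepsilon\le t$ has length $O(\sqrt t)$. Summing over dyadic values of $t\ge\Delta_a+\Omega^{-2/3}$ gives $S_a$. A straight piece can be integrated exactly and contributes only to $E_a$. Finally, if $|\mathbf k|<\Omega/2$, then $\varepsilon>1/2$, and the same argument applies to the components in the loop frame. This proves (12).

The argument also justifies (7). The region $|u-u_0|>R\,\Omega^{-1/3}$ contributes $O(R^{-N}\Omega^{-2/3})+O(\Omega^{-1})$. Inside it, the neglected terms of the Taylor expansion vanish as $\Omega\to\infty$.

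## IV. LIGHT EMITTED

Fix a direction $\hat{\mathbf p}$ on neither $C_a$ nor $C_b$, and let $\omega\to\infty$. Then $k\cdot a'\ge c\,\omega+p'\cdot a'$ for some $c>0$, and likewise for $b$. For $\Omega\le2\omega$, only the $E$ terms in (12) matter, and they are $O(1/\Omega)$. For $\Omega\ge2\omega$,

$$\begin{aligned}\int d^2\hat{\mathbf p}'\,E_a^2E_b^2&\lesssim\Omega^{-4}\ln(\Omega/\omega),\\ \int d^2\hat{\mathbf p}'\,S_a^2S_b^2&\lesssim\Omega^{-10/3}(1+\omega\Omega^{-1/3})^{-N},\\ \int d^2\hat{\mathbf p}'\,E_a^2S_b^2&\lesssim\Omega^{-11/3}(1+\omega\Omega^{-1/3})^{-N}.\end{aligned}\tag{13}$$

The second line comes from patches of area $\Omega^{-2/3}$ at the cusps. The third comes from a band of width $\Omega^{-1/3}$ around $C_b$.

After multiplication by $\omega^2\Omega\,d\Omega$ and integration, these terms contribute $O(1)$, $O(\omega^{-2})$ and $O(\omega^{-3})$ to $F$. The first is concentrated at $\Omega\sim\omega$ and the others at $\Omega\sim\omega^3$. Thus collisions dominate if there are any, then cusps, then kinks. With none of these, $F$ falls faster than any power. In each case (12) is an integrable majorant in the rescaled variables, so we may insert the local forms under the integral. The symbol $\simeq$ below means that the relative error tends to zero.

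Interference between two kinks or two collisions carries a phase $e^{ik\cdot\Delta X}$. At fixed $p$ and $\hat{\mathbf p}'$, this phase advances by $2\pi\,\hat p'\cdot\Delta X/T$ per harmonic, while the limiting integrand varies slowly with $n$. Summation by parts removes the term unless $\hat p'\cdot\Delta X$ is a multiple of $T$. For two kinks on $a$ this is impossible, because $\hat p'\cdot a'$ is positive and integrates to $T$ over a period. For two collisions it happens only on a set of directions of measure zero. The features therefore add incoherently, and the sum over $n$ becomes an integral.

### A. Emission from a cusp

Let $\theta$ be the angle between $\hat{\mathbf p}$ and the cusp velocity, and let $\varphi$ be the angle between $\mathbf a''$ and $\mathbf b''$ at the cusp.

Consider first the beam, $\theta\sim\theta_c=(\sqrt{\alpha\beta}/\omega)^{1/3}$. Here $z\simeq\omega/\Omega$, $\hat{\mathbf k}\simeq z\hat{\mathbf p}+(1-z)\hat{\mathbf p}'$ and $\gamma^{-2}\simeq z(1-z)|\hat{\mathbf p}-\hat{\mathbf p}'|^2$. Inserting (7) for both $\mathbf A$ and $\mathbf B$ into (4) gives the profile as an explicit triple integral, of the form

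$$F_\lambda\simeq(G\mu)^2\theta_c^{-2}f_\lambda(\boldsymbol\theta/\theta_c;\,\alpha/\beta,\varphi). \tag{14}$$

It converges because, by (12), the integrand over $\eta=\omega'/\omega$ is $\lesssim\min(1,\eta^{-7/3})$. The angular integral of (14) is independent of $\omega$, which confirms the flat spectrum of [5]. It depends on the two curvatures only through $\alpha/\beta$ and $\varphi$.

Now take $\theta$ fixed, so that $\Omega\sim\omega^3$. The partner lies in its own, much narrower, beam. Since $z\le\omega/|\mathbf k|\to0$, the vectors $\mathbf e_\lambda$ become transverse to $\mathbf k$. The angle between $\hat{\mathbf k}$ and $\hat{\mathbf p}'$ is $O(\omega/\Omega)$, which is negligible compared with $\theta_\alpha$. The observed photon then enters only through the mass of the pair,

$$\gamma^{-2}\simeq2\delta/\Omega,\qquad\delta=\omega(1-\cos\theta).$$

From (7), $|\mathbf e_\lambda^*\cdot\mathbf A|^2\propto(\mathrm{Ai}'\pm y\,\mathrm{Ai})^2/2$. The cross term is odd in $y$, so for either helicity

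$$\int d\theta_\perp|\mathbf e^*_\lambda\cdot\mathbf A|^2\simeq\frac{2\pi^2}{\alpha^{1/3}\Omega^{5/3}}\;\Phi\!\left(\frac{2\delta}{(\Omega\alpha^2)^{1/3}}\right). \tag{15}$$

We use the two angles $\theta_\perp$ from $C_a$ and $C_b$ as coordinates for $\hat{\mathbf p}'$, with Jacobian $1/|\sin\varphi|$. The angular integral in (4) then factorizes:

$$F\simeq\frac{8(G\mu)^2\omega^2}{(\alpha\beta)^{1/3}|\sin\varphi|}\int\frac{d\Omega}{\Omega^{7/3}}\,\Phi\!\left(\frac{2\delta}{(\Omega\alpha^2)^{1/3}}\right)\Phi\!\left(\frac{2\delta}{(\Omega\beta^2)^{1/3}}\right).$$

With $\xi=2\delta/(\Omega\alpha\beta)^{1/3}$ and $r=(\alpha/\beta)^{2/3}$, each cusp contributes

$$F_{\rm cusp}\simeq\frac32\,\frac{(G\mu)^2\,\alpha\beta\,H(r)}{|\sin\varphi|\;\omega^2(1-\cos\theta)^4},\qquad H=\int_0^\infty\! d\xi\,\xi^3\,\Phi(\xi/\sqrt r)\,\Phi(\xi\sqrt r). \tag{16}$$

To evaluate $H$, we apply Parseval's formula to $\tilde\Phi(s)\tilde\Phi(4-s)$ on the line $s=2+i\tau$. The reflection formula for the gamma function gives

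$$H=\frac1{6\pi}\int d\tau\,r^{i\tau}\left(\tau^2+8-\frac{56}{\tau^2+9}\right)\frac{\sinh(\pi\tau/3)}{\sinh\pi\tau}.$$

Without the bracket, the $\tau$ integral equals $\sqrt3/w$, where $w=r+1+1/r$. The factor $\tau^2$ acts on this as $-\partial^2_{\ln r}$, and $1/(\tau^2+9)$ acts as convolution with $e^{-3|\ln r|}/6$. Hence

$$H=\frac{1}{2\sqrt3\,\pi}\left[\frac7w+\frac3{w^2}+\frac6{w^3}-\frac{28}{3}\left(\frac{J(r)}{r^3}+r^3J(1/r)\right)\right], \tag{17}$$

$$J(r)=\int_0^r\frac{t^3\,dt}{t^2+t+1}=\frac{r^2}{2}-r+\frac2{\sqrt3}\arctan\frac{\sqrt3\,r}{r+2}.$$

For equal curvatures, $H(1)=(55\sqrt3/\pi-28)/27\approx0.086$.

A cusp is therefore visible from every direction, with an unpolarized halo that falls as $\theta^{-8}$ just outside the beam. Gravitational waves from the same cusp are exponentially small there [9]. The difference is that only the total momentum $k$ has to point along the cusp.

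### B. Emission from a kink

Let $a$ have kinks, let $b$ be smooth, and suppose there are no cusps. Then $\hat{\mathbf k}$ must lie near some $\mathbf b'(v)$, and $\mathbf B$ has the form (7). Small neighborhoods of the self-crossings of $C_b$ are negligible by (12).

By (11), each kink gives a vector $\mathbf A$ that is real up to a phase and, to leading order, transverse. Its norm is $\kappa/\Omega$, where

$$\kappa^2(v)=\frac{2\,a'_+\cdot a'_-}{(b'\cdot a'_+)(b'\cdot a'_-)} . \tag{18}$$

Let $\chi(v)$ be the angle between $\mathbf A$ and $\mathbf b''$.

For the halo, $|\mathbf e_\lambda^*\cdot\mathbf A|^2=\kappa^2/2\Omega^2$ and $d^2\hat{\mathbf p}'=\beta\,dv\,d\theta_\perp$. Using (15), now with $\delta=p\cdot b'$, we get

$$F\simeq\frac{2(G\mu)^2\omega^2}{\pi^2}\int dv\,\beta^{2/3}\kappa^2\int\frac{d\Omega}{\Omega^{8/3}}\,\Phi\!\left(\frac{2\delta}{(\Omega\beta^2)^{1/3}}\right).$$

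The last integral is $3\beta^{10/3}\tilde\Phi(5)/32\delta^5$, and $\tilde\Phi(5)=28/9$. Each kink thus contributes the unpolarized halo

$$F_{\rm kink}\simeq\frac{7(G\mu)^2}{12\pi^2\,\omega^3}\int_0^T dv\,\frac{\beta^4\kappa^2}{(1-\hat{\mathbf p}\cdot\mathbf b')^5}. \tag{19}$$

Next we find the spectrum integrated over angles, using (5) with $d^4k\simeq\tfrac12\Omega^3d\Omega\,d(\gamma^{-2})\,\beta\,dv\,d\theta_\perp$. For real transverse $\mathbf A$,

$$W_2=\tfrac12|\mathbf A|^2(|B_\parallel|^2+|B_\perp|^2),\qquad W_1=\tfrac12|\mathbf A|^2|B_\ell|^2,\qquad W_0=\tfrac16|\mathbf A\cdot\mathbf B|^2 .$$

By (9), the integrals of $\mathrm{Ai}'^2$, $y^2\mathrm{Ai}^2$ and $g^2\mathrm{Ai}^2$ over $d(g^2)\,dy$ are $\tfrac23Q_{5/2}$ times $5$, $1$ and $2$. Since $2^{7/3}Q_{5/2}=3^{1/3}/[8\Gamma(2/3)]$,

$$dN\simeq\frac{(G\mu)^2\beta^{4/3}\kappa^2}{3^{2/3}\pi\,\Gamma(2/3)}\left[3P_2+P_1+\frac{1+4\cos^2\chi}{6}P_0\right]\frac{d\Omega}{\Omega^{4/3}}\,dz\,dv . \tag{20}$$

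The bound (12) shows that pairs with $\Omega>R\omega$ supply only a fraction $O(R^{-4/3})$ of the photons at $\omega$. We may therefore set $\omega=z\Omega$ and integrate over $z$. The moments $\int z^{1/3}P_j\,dz$ are $(2094,\,2232,\,2268)/7280$ for $j=2,1,0$. Each kink gives

$$\frac{dN}{d\ln\omega}\simeq\frac{3^{4/3}(G\mu)^2}{1820\,\pi\,\Gamma(2/3)\;\omega^{1/3}}\int_0^T dv\,\beta^{4/3}\kappa^2\,(247+42\cos^2\chi). \tag{21}$$

This spectrum is not flat. In [5] each photon was allowed anywhere in the fan, giving an angular volume of order $\theta_\beta^2$. The two photons must also be within about $\theta_\beta$ of each other, as in the counting of [6], so the volume is $\theta_\beta^3$.

Inside the fan the light is circularly polarized. With $\hat{\mathbf A}$ the real unit vector along $\mathbf A$,

$$\sum_\lambda\lambda\,|\mathbf e_\lambda^*\cdot\mathbf A|^2|\mathbf e_\lambda^*\cdot\mathbf B|^2=|\mathbf A|^2\,[1-(\hat{\mathbf A}\cdot\mathbf n)^2]\;\mathbf n\cdot(\mathrm{Re}\,\mathbf B\times\mathrm{Im}\,\mathbf B).$$

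In the units of (7), the cross product is $|\mathrm{Ai}\,\mathrm{Ai}'|\,(0,g,y)$. If $\phi$ is the azimuth of $\mathbf n$, the photon leaves at an angle

$$\Theta=\theta_\beta\left[y+g\sqrt{(1-z)/z}\,\sin\phi\right]$$

from the center of the fan. We weight the helicity difference by $\Theta/\theta_\beta$, average over $\phi$, and integrate over $g^2$ and $y$ with (9). The result is

$$Q_{3/2}\left[\tfrac12-z^2(1-z)-2z(1-z)^2\sin^2\chi\right],$$

which is positive for all $z$. At fixed $\omega$ it is weighted by $z^{2/3}$. Dividing by the photon number gives the mean over the limiting profile of the fan,

$$\langle\lambda\Theta\rangle=\frac{13}{22}\,\frac{Q_{3/2}}{Q_{5/2}}\;\frac{79+45\cos^2\chi}{247+42\cos^2\chi}\left(\frac{2\beta}{\omega}\right)^{1/3}. \tag{22}$$

The coefficient of $(2\beta/\omega)^{1/3}$ lies between $0.29$ and $0.40$. The circular polarization is therefore of order unity, with positive helicity displaced toward $\mathbf b'\times\mathbf b''$.

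### C. Emission from a kink-kink collision

Now both $A$ and $B$ are given by single terms of (11). Both are real up to a phase, so the light is unpolarized.

We project the sphere stereographically from $\hat{\mathbf p}$. A direction with polar angles $(\vartheta,\phi)$ about $\hat{\mathbf p}$ maps to $\boldsymbol\rho=\cot(\vartheta/2)(\cos\phi,\sin\phi)$. The corresponding null vector is

$$\mathcal N(\boldsymbol\rho)=\tfrac12(1,-\hat{\mathbf p})+(0,\boldsymbol\rho)+\tfrac12\rho^2\hat p ,$$

and it obeys $\hat p\cdot\mathcal N=1$ and $\mathcal N(\boldsymbol\rho)\cdot\mathcal N(\boldsymbol\rho')=|\boldsymbol\rho-\boldsymbol\rho'|^2/2$.

Write $p'=(2\omega/s)\mathcal N(\boldsymbol\rho)$, so that $\omega'd\omega'd^2\hat{\mathbf p}'=4\omega^2s^{-3}ds\,d^2\rho$. The plane orthogonal to $p$ and $p'$ has the orthonormal basis $\partial\mathcal N/\partial\rho_j$. Up to a phase, the projection of $A$ on this plane is $(s/\omega)\mathbf K_a$, where

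$$\mathbf K_a=\frac{\boldsymbol\rho-\boldsymbol\rho_{a+}}{s+|\boldsymbol\rho-\boldsymbol\rho_{a+}|^2}-\frac{\boldsymbol\rho-\boldsymbol\rho_{a-}}{s+|\boldsymbol\rho-\boldsymbol\rho_{a-}|^2}$$

and $\boldsymbol\rho_{a\pm}$ are the images of $\mathbf a'_\pm$. For arbitrary kink angles, (4) becomes

$$F_{\rm k\text{-}k}\simeq\frac{2(G\mu)^2}{\pi^4}\int d^2\rho\int_0^\infty s\,ds\;|\mathbf K_a|^2|\mathbf K_b|^2 . \tag{23}$$

This integral converges and is independent of $\omega$.

It can be done in closed form when the kink angles are small compared with the angles between $\mathbf a'$, $\mathbf b'$ and $\hat{\mathbf p}$. Put $\mathbf d_a=\boldsymbol\rho_{a+}-\boldsymbol\rho_{a-}$ and $D_a=s+|\boldsymbol\rho-\boldsymbol\rho_a|^2$. To leading order,

$$|\mathbf K_a|^2=\frac{d_a^2}{D_a^2}-\frac{4s\,[\mathbf d_a\cdot(\boldsymbol\rho-\boldsymbol\rho_a)]^2}{D_a^4}.$$

Let $\phi_a$ and $\phi_b$ be the oriented angles that $\mathbf d_a$ and $\mathbf d_b$ make with $\mathbf d=\boldsymbol\rho_b-\boldsymbol\rho_a$. We combine $D_a$ and $D_b$ with one Feynman parameter and use

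$$\int\frac{d^2\rho\,ds\;s^i\rho^{2j}}{(s+\rho^2+M)^l}=\frac{\pi\,i!\,j!\,\Gamma(l-i-j-2)}{\Gamma(l)\,M^{l-i-j-2}} .$$

In units of $\pi d_a^2d_b^2/45d^2$, the four terms of the product give

$$45,\qquad-10(1+\cos^2\phi_a),\qquad-10(1+\cos^2\phi_b),\qquad1+3\cos^2\phi_a+3\cos^2\phi_b+2\cos^2(\phi_a+\phi_b).$$

In terms of the sharpness $\psi_a=a'_+\cdot a'_-/2$ [14], we have $d_a^2=4\psi_a/(\hat p\cdot a')^2$. Also $d^2=2a'\cdot b'/[(\hat p\cdot a')(\hat p\cdot b')]$. Hence

$$F_{\rm k\text{-}k}\simeq\frac{16(G\mu)^2\psi_a\psi_b}{45\pi^3}\;\frac{20-\frac72(\cos2\phi_a+\cos2\phi_b)+\cos2(\phi_a+\phi_b)}{(a'\cdot b')(\hat p\cdot a')(\hat p\cdot b')} . \tag{24}$$

On a string at rest, the flux varies as $1/\sin^2\vartheta$, with $\vartheta$ measured from the string. The emission is therefore uniform in rapidity, not isotropic.

### D. Emission from small wiggles

To discuss many shallow kinks, we expand about a straight string [15]. Take $a'=(1,\hat{\mathbf z})+\xi(u)$ and $b'=(1,-\hat{\mathbf z})+\eta(v)$, with $\xi$ and $\eta$ small and transverse. Let $q_{a,b}=\Omega\mp k_z$, and denote the Fourier transforms by $\tilde\xi(q_a)$ and $\tilde\eta(q_b)$. To first order,

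$$A=\tilde\xi-\frac{k\cdot\tilde\xi}{q_a}\,(1,\hat{\mathbf z}),\qquad|\mathbf A|=|\tilde\xi| ,$$

and similarly for $B$.

Take plane-polarized wiggles, with an angle $\chi$ between their planes. The allowed transverse momenta fill the disk $k_\perp^2<q_aq_b$. If $\phi$ is the azimuth of $\mathbf k_\perp$,

$$|\mathbf A\cdot\mathbf B|=|\tilde\xi||\tilde\eta|\left|\cos\chi-\frac{2k_\perp^2}{q_aq_b}\cos\phi\cos(\phi-\chi)\right| .$$

The square of the last factor averages to $(1+2\cos^2\chi)/6$ over the disk. Equation (6) then gives

$$dN_{\rm pair}=\frac{(G\mu)^2}{180\pi^2}(20+\cos2\chi)\,q_aq_b\,|\tilde\xi|^2|\tilde\eta|^2dq_adq_b . \tag{25}$$

For a kink, $|\tilde\xi|^2=4\psi_a/q_a^2$. Then (25) reproduces the azimuthal average of (24), which is an independent check of both.

The standard graviton formula [16] reads $dN_g=32\pi G\mu^2W_2\,\delta(k^2)\,d^4k/(2\pi)^3$. Here $W_2=|\tilde\xi|^2|\tilde\eta|^2/2$ on the light cone, so $dN_g=(G\mu^2/\pi)|\tilde\xi|^2|\tilde\eta|^2dq_adq_b$. The spectrum of the wiggles cancels in the ratio:

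$$\frac{dN_{\rm pair}}{dN_g}=\frac{G\,q_aq_b}{180\pi}(20+\cos2\chi)\le\frac{7G\Omega^2}{60\pi}. \tag{26}$$

The inequality holds in any frame, since $q_aq_b\le\Omega^2$ is Lorentz invariant. It also holds for incoherent mixtures of plane-polarized wiggles, such as independent shallow kinks. A related comparison for orbiting masses was made in [17].

## V. CONCLUSIONS

We have found the leading high-frequency flux from any generic Nambu-Goto loop, in every direction off $C_a$ and $C_b$. Its scalings are

$$F_{\rm k\text{-}k}\propto(G\mu)^2,\qquad F_{\rm cusp}\propto\frac{(G\mu)^2}{(\omega L)^2(1-\cos\theta)^4},\qquad F_{\rm kink}\propto\frac{(G\mu)^2}{(\omega L)^3},$$

with exact coefficients in (23), (16)–(17) and (19). The flat spectra of [5] are confirmed for cusps and collisions, while the kink spectrum is replaced by (21). The light is never linearly polarized. It is unpolarized in the halos and in collisions, and circularly polarized across the fan of a kink.

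The thickness $1/M$ of the string limits $\Omega$ to about $M\sqrt{ML}$ at a cusp and $M$ at a kink [5]. At large angles the partner needs $\Omega\sim\omega^3L^2$. The halos therefore extend up to $\omega\sim(M/L)^{1/2}$ and $\omega\sim(M/L^2)^{1/3}$ respectively.

Equation (26) bears on the backreaction question raised in [5]. Each pair of energy $\Omega$ comes with at least $60\pi/(7G\Omega)$ of energy in gravitational waves. Since a loop cannot radiate more than its mass, the pairs emitted by this mechanism over its whole life obey

$$\sum_{\rm pairs}\frac1\Omega\le\frac{7}{60\pi}\,G\mu L . \tag{27}$$

For $G\mu=10^{-8}$, the rate estimated in [5] is about $10^5$ photons per centimeter of string per second, in each logarithmic frequency interval. The accompanying gravitons in the single interval at $\Omega$ would remove the string's mass, $\mu\approx7\times10^{43}$ GeV/cm, in a time of order $(\Omega/\mathrm{GeV})$ seconds. Even if the flat spectrum reached down only to $10^{11}$ GeV, a loop formed at matter-radiation equality would not last until recombination. That rate cannot be sustained, and the constraint is strongest at low frequencies.

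This last application is an estimate. It treats the string as locally straight, and the kinks as shallow and independent, as does the flux estimate that it tests. The single-feature results of Sec. IV A–C do not rely on these approximations. A prediction of the remaining cosmological flux requires the kink distribution after backreaction, which we have not calculated.
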